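# Lipschitz Cohomology, Bounded Displacement, and Coronas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dranishnikov's theorem which characterizes the closed aspherical manifolds with canonically Lipschitz cohomology by means of the Stone–Čech and Hurder coronas. Both metric constructions needed for the theorem are given by one minimum formula, and the slant product is computed by a degree count. The Calder–Siegel theorem is replaced by an explicit homotopy in Euclidean space.

## §1 Introduction

Connes, Gromov and Moscovici [CGM] introduced proper Lipschitz cohomology classes and proved the homotopy invariance of the corresponding higher signatures. These classes are the values of certain slant product homomorphisms $\alpha_\cap$. Dranishnikov [Dr1] studied closed aspherical manifolds $M$ for which one such homomorphism, with the parameter space $P=\widetilde M\times\mathbf R^k$, gives all rational cohomology. He called the cohomology of such manifolds *canonically Lipschitz*.

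The main theorem of [Dr1] (Theorem 1, both there and here) gives three conditions equivalent to this property. The first asks for an invariant essential map of the Stone–Čech corona of $P$ to a sphere. The second asks that the fundamental class of $P$ come from Hurder's corona [Hu]. The third asks for a proper essential map of $P$ to Euclidean space with bounded displacement.

The proof in [Dr1] uses the Calder–Siegel theorem on uniform homotopy [CS1] (see also [CS2]), the Kantorovich–Rubinstein metric on a space of measures, and a comparison of Thom classes with the class of the diagonal. The later account [Dr2] keeps the Thom class argument and obtains the required Lipschitz extension from Michael's selection theorem. A K-theoretic counterpart of the relation between coronas and Lipschitz classes is due to Emerson and Meyer [EM].

We prove the same theorem without these tools. There are three simplifications.

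* The homomorphism $\alpha_\cap$ is Poincaré duality multiplied by a degree, which is seen by evaluating it on a cycle (Proposition 1).
* The Lipschitz extension and the passage from a corona to a map with bounded displacement both come from McShane's formula [Mc], taken over a group orbit (Propositions 2 and 3).
* Every map $\beta\mathbf R^D\to S^m$, $m\ge2$, is contracted by a homotopy built from a staircase function (Lemma 1).

The statement of Lemma 1 is a special case of the Calder–Siegel theorem. Our proof borrows the idea of collapsing a 1-skeleton from Gromov [G]. Bending a family of paths or planes into a skeleton is also a known device; see [Gu]. The passage between a map and its direction at infinity, including the use of a slowly growing radial factor, follows [Dr1].

Besides Poincaré duality and standard facts about retracts, we use Hopf's extension theorem, Freudenthal's suspension theorem and Serre's finiteness theorem. Serre's theorem is needed in [Dr1] as well, where it appears as the telescope model of $K(\mathbf Q,2j+1)$. We also treat two points which are not spelled out there: increasing $k$, and the case $\dim P\le2$.

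## §2 Proper Lipschitz cohomology

Maps are continuous, and coefficients are rational unless stated otherwise. Let $M$ be a closed oriented aspherical $n$-manifold, $n\ge1$, with fundamental group $\Gamma$. Its universal cover $X$ has a base point $x_0$ and a geodesic metric $d$ lifted from $M$. Let $\|\gamma\|$ be the word length with respect to a finite symmetric generating set $S$. Since the action is free, the Švarc–Milnor lemma gives $\|\gamma\|\le\mathrm{const}\cdot d(x_0,\gamma x_0)$.

A *parameter space* is a product $P=X\times\mathbf R^k$ with a $\Gamma$-action for which the projection to $X$ is equivariant. It is a contractible manifold of dimension $N=n+k$, and the action is free and proper. Let $\omega\in H^N_c(\mathbf R^N)$ be the orientation class. A proper map $p:P\to\mathbf R^N$ is *essential* if $p^*\omega\ne0$, that is, if $\deg p\neq0$. A map at bounded distance from $p$ is proper and has the same degree.

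We call a map $c:P\to\mathbf R^L$ *controlled* if it is proper and $\sup_z|c(sz)-c(z)|<\infty$ for all $s\in S$. By the triangle inequality, a small positive multiple of such a map satisfies the *Displacement Bound Condition* of [CGM]:
$$|c(\gamma z)-c(z)|\le\|\gamma\|\qquad\text{for all }\gamma\in\Gamma,\ z\in P.$$

A *Lipschitz family* is a map $\alpha:X\times P\to\mathbf R^N$, invariant under the diagonal action, such that every $\alpha(x,\cdot)$ is proper and every $\alpha(\cdot,z)$ is 1-Lipschitz. The map $\alpha(x,\cdot)$ is within $d(x,x_0)$ of $\alpha(x_0,\cdot)$. Hence all these maps have a common degree, denoted by $\deg\alpha$. For the same reason, and since $M$ is compact, $\alpha$ induces a proper map
$$\hat\alpha:W=X\times_\Gamma P\to\mathbf R^N.$$

Put $E=P/\Gamma$, and let $\operatorname{tr}$ be the transfer in locally finite homology for the covering $(\pi_1,\pi_2):W\to M\times E$. Written on the orbit spaces, the equivariant slant product with $\alpha^*\omega$ is the homomorphism
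$$\alpha_\cap:H_i^{lf}(E)\to H^{N-i}(M),\qquad \langle\alpha_\cap(b),a\rangle=\langle\hat\alpha^*\omega,\operatorname{tr}(a\times b)\rangle .$$

**Proposition 1.** *If $\deg\alpha\ne0$, then $\alpha_\cap$ is an isomorphism in all dimensions. If $\deg\alpha=0$, then $\alpha_\cap=0$.*

*Proof.* The bundles $\pi_1$ and $\pi_2$ have contractible fibers, so they are homotopy equivalences.

Suppose that $\Gamma$ preserves the orientation of $P$. Then $E$ and $W$ are oriented. Consider the proper map
$$\Phi=(\pi_1,\hat\alpha):W\to M\times\mathbf R^N$$
between manifolds of equal dimension. Over a small disc in $M$ it has the form $(x,z)\mapsto(x,\alpha(x,z))$, so $\deg\Phi=\deg\alpha$.

Write $a=u\cap[M]$ and $b=v'\cap[E]$, and define $v\in H^{N-i}(M)$ by $\pi_1^*v=\pi_2^*v'$. The correspondence $b\mapsto v$ is an isomorphism. The transfer is Poincaré dual to the pull-back, so $\operatorname{tr}(a\times b)=\pm\pi_1^*(u\cup v)\cap[W]$. Therefore
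$$\langle\alpha_\cap(b),a\rangle=\pm\langle\Phi^*((u\cup v)\times\omega),[W]\rangle=\pm\deg\alpha\,\langle v,a\rangle ,$$
with signs depending only on the dimensions. Thus $\alpha_\cap(b)=\pm(\deg\alpha)\,v$.

Suppose that $\Gamma$ does not preserve the orientation. Then the orientation system of $W$ comes from a nontrivial rank one local system $\mathcal L$ on $M$. Duality gives
$$H_c^N(W)\cong H_n(W;\pi_1^*\mathcal L)\cong H_n(M;\mathcal L)\cong H^0(M;\mathcal L)=0.$$
So $\hat\alpha^*\omega=0$, and both $\alpha_\cap$ and $\deg\alpha$ vanish. ∎

DEFINITION [Dr1]. The cohomology of $M$ is *canonically Lipschitz* if there is a Lipschitz family $\alpha$ for which $\alpha_\cap$ is an isomorphism in all dimensions. By Proposition 1 it is equivalent to require $\alpha_\cap\ne0$, or $\deg\alpha\ne0$.

**Proposition 2.** *If $\alpha$ is a Lipschitz family, then $\alpha(x_0,\cdot)$ is controlled. Up to a positive factor, every controlled map $p:P\to\mathbf R^N$ arises in this way.*

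*Proof.* The first claim follows from the equality $\alpha(x_0,\gamma z)=\alpha(\gamma^{-1}x_0,z)$.

For the second, rescale $p=(p_1,\dots,p_N)$ so that $|p(\gamma z)-p(z)|\le\frac12d(\gamma x_0,x_0)$, and put
$$\alpha_j(x,z)=\min_{\gamma\in\Gamma}\{p_j(\gamma z)+d(\gamma x,x_0)\}.$$
The term with index $\gamma$ minus the term with index $1$ is at least $\frac12d(\gamma x_0,x_0)-2d(x,x_0)$. Hence the minimum is locally taken over a finite set, $\alpha_j$ is continuous, and $\alpha_j(x_0,\cdot)=p_j$. The formula is invariant and 1-Lipschitz in $x$. So $\alpha=N^{-1/2}(\alpha_1,\dots,\alpha_N)$ is invariant and 1-Lipschitz in $x$. Each $\alpha(x,\cdot)$ is at bounded distance from $N^{-1/2}p$, and is therefore proper. ∎

The following instance of a construction from [CGM] will cover the low dimensions.

EXAMPLE. *If $n\le2$, there is an essential controlled map $X\times\mathbf R\to\mathbf R^{n+1}$, where $\Gamma$ acts trivially on $\mathbf R$.* Indeed, $M$ has a metric of nonpositive curvature, and $TM\oplus\mathbf R$ has an orthonormal trivialization. Lift both to $X$ and put
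$$p(y,t)=(\exp_y^{-1}x_0,\,t)\in T_yX\oplus\mathbf R=\mathbf R^{n+1}.$$
This map is proper and has a single zero, which is nondegenerate. So $\deg p=\pm1$. It is controlled because $p(\gamma y,t)=(\exp_y^{-1}(\gamma^{-1}x_0),t)$ and $\exp_y^{-1}$ is 1-Lipschitz.

## §3 Coronas

A compactification of $P$ with corona $Z$ has a coboundary homomorphism $\delta:\check H^{N-1}(Z)\to H^N_c(P)=\mathbf Q$. Let $\iota\in H^{N-1}(S^{N-1})$ be an integral class with $\delta\iota=\omega$ for the radial compactification of $\mathbf R^N$. The *degree* of a map $f:Z\to S^{N-1}$ is the integer $\delta f^*\iota$. The map $f$ is *essential* if it is not null-homotopic. A map of nonzero degree is essential, and is even nontrivial on rational cohomology.

The *Hurder compactification* $\widetilde P$ is defined by the algebra of bounded continuous functions $\varphi$ on $P$ such that $\varphi\circ\gamma-\varphi$ vanishes at infinity for all $\gamma\in\Gamma$. It is enough to check this for $\gamma\in S$. We denote its corona by $\partial_\Gamma P$, and the Stone–Čech corona $\beta P\setminus P$ by $\check\beta P$.

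The natural surjection $\check\beta P\to\partial_\Gamma P$ is invariant. Every invariant map $\check\beta P\to S^{N-1}$ factors through it, since the Tietze extensions of its coordinates belong to the above algebra. Thus *invariant maps $\check\beta P\to S^{N-1}$ are the same as maps $\partial_\Gamma P\to S^{N-1}$*. The degrees agree by naturality of $\delta$.

For a finite polyhedron $K$ embedded in a unit sphere $S^{L-1}$, put
$$OK=\{tx\mid t\ge0,\ x\in K\},\qquad CK=\{tx\mid 0\le t\le1,\ x\in K\}.$$
The map $x\mapsto x/(1+|x|)$ makes $CK$ a compactification of $OK$ with corona $K$.

**Proposition 3.** *For a controlled map $c:P\to OK$, the map $c/(1+|c|)$ extends over $\widetilde P$. Its restriction $\partial c:\partial_\Gamma P\to K$ satisfies*
$$\delta\circ(\partial c)^*=c^*\circ\delta .\tag{$*$}$$
*Every map $f:\partial_\Gamma P\to K$ equals $\partial c$ for some controlled map $c:P\to OK$.*

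In particular, $\deg\partial c=\deg c$ when $K=S^{N-1}$.

*Proof.* For $\psi=c/(1+|c|)$ and $s\in S$ we have
$$|\psi(sz)-\psi(z)|\le\frac{2|c(sz)-c(z)|}{1+|c(z)|}\to0\qquad\text{as }z\to\infty .$$
So $\psi$ extends to a map of pairs $(\widetilde P,\partial_\Gamma P)\to(CK,K)$, and $(*)$ is the naturality of $\delta$.

Conversely, $f$ extends to a map $\varphi:\widetilde P\to CK$, since $CK$ is a contractible finite polyhedron. Choose a positive continuous function $\varepsilon$ on $P$ which vanishes at infinity and satisfies $|\varphi(sz)-\varphi(z)|\le\varepsilon(z)$ for all $s\in S$. Put
$$\rho(z)=\min_{\gamma\in\Gamma}\Big\{\frac1{\varepsilon(\gamma z)}+\|\gamma\|\Big\}.$$
Only the elements with $\|\gamma\|\le1/\varepsilon(z)$ matter, so $\rho$ is continuous. The formula gives $0<\rho\le1/\varepsilon$ and $|\rho(sz)-\rho(z)|\le1$. The set $\{\rho\le r\}$ lies in finitely many translates of the compact set $\{1/\varepsilon\le r\}$, so $\rho$ is proper.

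Let $c=\rho\varphi$. Since $|\varphi|\to1$ at infinity, $c$ is proper and $c/(1+|c|)-\varphi$ vanishes at infinity. Finally,
$$|c(sz)-c(z)|\le|\rho(sz)-\rho(z)|+\rho(z)\varepsilon(z)\le2 .$$
So $c$ is controlled and $\partial c=f$. ∎

**Lemma 1.** *For $m\ge2$ every map $\beta\mathbf R^D\to S^m$ is null-homotopic.*

*Proof.* Realize $S^m$ as the boundary of a simplex. Call a homotopy $F_t:\mathbf R^D\to S^m$ *uniform* if it is continuous in $t$ with respect to the supremum metric. Such a homotopy extends over $\beta\mathbf R^D$. So it suffices to contract a given map $F:\mathbf R^D\to S^m$ uniformly. By the *grid* we mean the 1-skeleton of the unit cubical lattice in $\mathbf R^D$.

*Step 1. We may assume that $F$ is Lipschitz and constant on the grid.*

For a positive increasing continuous function $\mu$, the homeomorphism $\theta(x)=\mu(|x|)x$ of $\mathbf R^D$ satisfies
$$|\theta(x)-\theta(x')|\ge\mu(|x'|)\,|x-x'|\qquad\text{for }|x|\ge|x'|.$$
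Replacing $F$ by $F\circ\theta^{-1}$ with a sufficiently large function $\mu$, we make the oscillation of $F$ on all unit cubes as small as we wish. Then $F$ has a simplicial approximation on the barycentric subdivision of the lattice. This approximation is uniformly homotopic to $F$, is Lipschitz, and takes the grid to the 1-skeleton of $S^m$. Since $m\ge2$, that skeleton misses a disc. Compose with a Lipschitz self-map of $S^m$ which is homotopic to the identity and collapses the complement of this disc to a point.

*Step 2. Such a map $F(x,y)$, where $(x,y)\in\mathbf R^{D-1}\times\mathbf R$, is uniformly homotopic to $F(x,0)$.*

For $\lambda\ge1$ define a staircase function by
$$\sigma_\lambda(j+u)=j+\min(1,\lambda u),\qquad j\in\mathbf Z,\quad 0\le u\le1 .$$
It is within $1$ of the identity. Each of its linear pieces either has slope $\lambda$ or is constant with an integer value. Take $\lambda=1+|y|$ and consider the path
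$$\eta(t)=\big(\sigma_\lambda(x_1+t),\dots,\sigma_\lambda(x_{D-1}+t),\,(1-t)y\big),\qquad0\le t\le1 .$$
Its endpoints are within $2\sqrt D$ of $(x,y)$ and $(x,0)$ respectively. Since $F$ is Lipschitz, straight segments give uniform homotopies at the two ends.

We reparametrize $F(\eta(t))$ by the new time
$$\tau=t+\sum_{i<D}\big(\sigma_\lambda(x_i+t)-\sigma_\lambda(x_i)\big).$$
It is continuous in $(x,y,t)$ and increases strictly from $0$ to $D$. Hence $(x,y,t)\mapsto(x,y,\tau)$ is a homeomorphism onto $\mathbf R^D\times[0,D]$.

On each linear piece of $\eta$ there are two possibilities. If the first $D-1$ coordinates are constant, then they are integers, $\eta$ runs in the grid, and $F\circ\eta$ is constant. Otherwise $d\tau/dt\ge\lambda$, while $|d\eta/dt|\le\lambda\sqrt D$. So $F\circ\eta$ is $\sqrt D\operatorname{Lip}(F)$-Lipschitz in $\tau$ for all $(x,y)$, and this homotopy is uniform.

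The map $F(x,0)$ is Lipschitz and constant on the grid of $\mathbf R^{D-1}$. Induction on $D$ completes the proof. ∎

We recall Hopf's extension theorem [Do], [Mo]. Let $A$ be a closed subset of a compact Hausdorff space $Y$ with $\dim Y\le N$, where $N\ge2$. Then a map $f:A\to S^{N-1}$ extends over $Y$ if $\delta f^*\iota=0$ in $\check H^N(Y,A;\mathbf Z)$.

**Corollary 1.** *If $N\ge3$, then every essential map $f:\check\beta P\to S^{N-1}$ has nonzero degree.*

*Proof.* Suppose that $\deg f=0$. We have $\dim\beta P=\dim P=N$ [En] and $\check H^N(\beta P,\check\beta P;\mathbf Z)=H_c^N(P;\mathbf Z)=\mathbf Z$. So $f$ extends over $\beta P$ by Hopf's theorem. Embed $P$ as a closed subset of some $\mathbf R^D$. A contractible manifold is an absolute retract, so $P$ is a retract of $\mathbf R^D$, and $\beta P$ is a retract of $\beta\mathbf R^D$. Thus $f$ extends over $\beta\mathbf R^D$ and is null-homotopic by Lemma 1. ∎

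The next lemma is due to Serre [Se]. We include the usual argument.

**Lemma 2.** *Let $K$ be a finite complex with $\dim K<2m$, where $m\ge2$, and let $u\in H^m(K)$. Then some nonzero multiple of $u$ is the pull-back of the generator under a map $g:K\to S^m$.*

*Proof.* A nonzero multiple of $u$ is represented by an integral cellular cocycle. Define $g$ on the $m$-skeleton by collapsing the $(m-1)$-skeleton and using the values of the cocycle as degrees on the $m$-cells. By the cocycle condition, $g$ extends over the $(m+1)$-skeleton.

For $m<j\le2m-2$ the group $\pi_j(S^m)$ is finite (Serre) and consists of suspensions (Freudenthal). Hence a self-map of $S^m$ whose degree is the order of this group annihilates it. After composition with this self-map, $g$ extends from the $j$-skeleton to the $(j+1)$-skeleton. Each step multiplies the pull-back of the generator by a nonzero integer. ∎

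**Theorem 1** (Dranishnikov [Dr1]). *Let $M$ be a closed orientable aspherical $n$-manifold with fundamental group $\Gamma$ and universal cover $X$. The following conditions are equivalent. In each of (1)–(3) the condition is required for some $k$ and some $\Gamma$-action on $P=X\times\mathbf R^k$ with equivariant projection to $X$.*

1. *There is a $\Gamma$-invariant essential map $\check\beta P\to S^{n+k-1}$.*
2. *The homomorphism $\delta:\check H^{n+k-1}(\partial_\Gamma P;\mathbf Q)\to H_c^{n+k}(P;\mathbf Q)$ is onto.*
3. *There is a proper essential map $P\to\mathbf R^{n+k}$ satisfying the Displacement Bound Condition.*
4. *The rational cohomology of $M$ is canonically Lipschitz.*

*Proof.* After rescaling, (3) says that there is a controlled map $p:P\to\mathbf R^N$ with $\deg p\ne0$. So (3) $\Leftrightarrow$ (4) by Propositions 1 and 2. By Proposition 3, (3) is also equivalent to the condition

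(5) *For some $P$ there is a map $\partial_\Gamma P\to S^{N-1}$ of nonzero degree.*

(5) $\Rightarrow$ (1), (2). The composition of such a map with $\check\beta P\to\partial_\Gamma P$ is invariant and has nonzero degree, which gives (1). Also $\delta\neq0$, which gives (2) since $H_c^N(P)=\mathbf Q$.

(1) $\Rightarrow$ (5). If $n\le2$, then (3), and hence (5), holds by the Example. Otherwise $N\ge3$, and the given map has nonzero degree by Corollary 1. Being invariant, it factors through $\partial_\Gamma P$.

(2) $\Rightarrow$ (5). Every Čech class of a compact space is pulled back from a finite complex. So there is a map $f:\partial_\Gamma P\to K$ to a finite complex with $\delta f^*\ne0$ on $H^{N-1}(K)$. Embed $K$ in a sphere and write $f=\partial c$ by Proposition 3. By $(*)$ the homomorphism $c^*:H_c^N(OK)\to H^N_c(P)$ is nonzero.

Let $\Gamma$ act trivially on $\mathbf R^l$. The map
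$$c\times\mathrm{id}:P\times\mathbf R^l\to OK\times\mathbf R^l=O(K*S^{l-1})$$
is controlled, and it is nonzero on $H_c^{N+l}$ by the Künneth formula. Passing to this map raises both $N$ and $\dim K$ by $l$. So we may assume that $N\ge3$ and $\dim K<2(N-1)$.

Since $CK$ is contractible, $\delta:H^{N-1}(K)\to H_c^N(OK)$ is onto. By $(*)$ there is $u\in H^{N-1}(K)$ with $\delta(\partial c)^*u\ne0$. Lemma 2 gives $g:K\to S^{N-1}$ with $g^*\iota=ru$, $r\ne0$. Then $g\circ\partial c$ has nonzero degree. ∎
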